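# Intermittent stickiness synchronization decays with exponent one throughout generic families of coupled maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of coupled standard maps suggest that episodes of full Stickiness Synchronization (SS) have an algebraic tail with a universal exponent $\gamma\approx1.2$, obtained by averaging over couplings. We prove that this is not an asymptotic law for typical smooth systems. For $N\ge3$ maps we give an open set of symplectic maps that contains weakly coupled standard maps with all nonlinearities in $[0.60,0.65]$. In a dense set of smooth families inside it, recurrence times and SS episodes have tails between $t^{-1}(\ln t)^{-4}$ and $t^{-1}$, up to constants, at *every* parameter and all large times. In a generic family the same holds along a sequence of times common to all parameters, so no average restores a larger exponent. The survival probability can exceed any prescribed function that tends to zero. For $N=2$ these statements hold on parameter sets of positive measure.

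**Keywords:** stickiness, finite-time Lyapunov spectrum, Poincaré recurrences, parabolic tori.

## I. Introduction

A chaotic trajectory of a Hamiltonian system can remain near regular structures for a long time. Da Silva, Manchein and Beims [1] detect such events with Finite-Time Local Lyapunov Exponents (FTLLEs). They call it full SS when all the exponents are small, and Intermittent Stickiness Synchronization (ISS) when this state alternates with chaos. For $N=2,\dots,5$ coupled standard maps, their coupling-averaged data give $\gamma\approx1.2$ for the duration of full SS. The corresponding correlation exponent is $\chi=\gamma-1\approx0.2$.

Algebraic trapping in higher dimensions was observed earlier [2,3], and Shepelyansky conjectured a universal average exponent $1.3$–$1.4$ for generic systems [4]. In two dimensions, Markov tree models and parameter averages give $1.57$ [5,6]. Later studies address the mechanism in four dimensions [7] and report system-dependent finite-time exponents [8]. All this evidence is numerical or rests on stochastic models.

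Special systems cannot decide the question. Even a topologically generic set of maps may occupy a null set of parameters, and so be invisible in an average. We therefore use Kolmogorov typicality, in the form developed by Berger [9]: one takes a generic *family* and asks what happens at almost every parameter. We show that near the model of [1], with $N\geq3$, the exponent is $1$ at every parameter. This is the smallest value that volume preservation allows.

The proof draws on several earlier ideas.

- Highly degenerate periodic orbits near separatrices were constructed by Gonchenko, Turaev and Shilnikov and by Gelfreich and Turaev [10].
- Covering the parameter space by small cubes and perturbing each separately comes from [9]. Asaoka used KAM circles to prove typicality results for area-preserving families [11].
- Persistence of parabolic tori is due to Hanßmann in the analytic case [12]. Our smooth version follows the counterterm method of Moser, Herman and Féjoz, and Wagener [13].
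- Slowing down a fixed point goes back to Katok [14].

The new step is to build traps that exchange volume with the chaotic sea at a prescribed rate, for all parameters at once.

Section II presents the model, and Sec. III defines the regimes and states the results. Section IV finds the structures that support the traps. Section V builds the traps and computes the ISS decay. Section VI summarizes the conclusions and their limits.

## II. The coupled-maps model

The phase space is $\mathbb T^{2N}$, with $\mathbb T=\mathbb R/\mathbb Z$ and Lebesgue measure $\mu$. The map $F_{K,\xi}$ of [1] applies the standard maps
$$p_i'=p_i+K_i\sin2\pi x_i,\qquad x_i'=x_i+p_i',$$
and then adds $\xi'\sum_j\sin2\pi(x_i'-x_j')$ to $p_i'$, where $\xi'=\xi/\sqrt{N-1}$.

Fix $K_2,\dots,K_N\in[0.60,2/\pi)$ so that the elliptic point $(x,p)=(1/2,0)$ of each map has an irrational rotation number. This excludes countably many values. We take $K_1$ near the value $K_*$, about $0.64$, at which a period-two accelerator mode is born:
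$$4K_*^2=\min_{0<b\le1/2}\Psi(b),\qquad \Psi(b)=\sec^2\frac{\pi b}2+(1-2b)^2\csc^2\frac{\pi b}2. \tag{1}$$
Let $F_*$ be the uncoupled map with $K_1=K_*$. Let $Z$ be its periodic orbit formed by this mode and the $N-1$ elliptic points.

The first map has a saddle $O=(0,0)$ in its chaotic sea. A *recurrence region* is a set $H=H_1\times\mathbb T^{2N-2}$ whose closure misses $Z$, where $H_1$ is open and meets the unstable manifold $W^u(O)$. Examples are small neighborhoods of $O$ and the strip $|p_1-1/2|<0.05$ that [1] uses for a single map.

## III. Definition of regimes and main results

### A. Recurrences and the ordered regime

For a symplectic map $f$, let $\tau(x)=\min\{t\ge1:f^tx\in H\}$. The recurrence time statistic is
$$P_f(t)=\mu\{x\in H:\tau(x)>t\}/\mu(H).$$

Fix an open neighborhood $U$ of $Z$ disjoint from $H$. Define $\Sigma_f(t,t')$ as the measure of the points that stay in $U$ at times $0,\dots,t$ and enter $H$ by time $t'$. Thus $\Sigma_f(t,\infty)$ is a survival probability that counts only trajectories reaching the chaotic region. These points form an open set, and $\Sigma_f$ is lower semicontinuous in $f$.

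Invariance of $\mu$ gives $\mu\{\tau=t+1\}=\mu(H)P_f(t)$ [15]. Since $P_f$ is nonincreasing,
$$\frac{\Sigma_f(t,t')}{t'}\le\mu(H)P_f(t)\le\frac1t. \tag{2}$$

For a window $\omega$, let $\lambda_i^{(\omega)}$ be $\omega^{-1}$ times the logarithm of the $i$th largest singular value of $Df^\omega$. The ordered regime, or full SS, is
$$S_0=\{\lambda_i^{(\omega)}\le\varepsilon_i,\ i=1,\dots,N\}.$$
Trajectories are sampled once per window. We write $P_{\rm cum}(\tau_0)$ for the fraction of $S_0$ episodes that last at least $\tau_0$ windows, with starting points weighted by $\mu$.

### B. Statement of the results

A family $(f_a)_{a\in[0,1]^d}$ is jointly $C^\infty$ in $a$ and the phase point. Families with values in an open set of symplectic maps form a Baire space, and *generic* means belonging to a residual subset.

Given any positive function $\psi(t)\to0$, consider the inequalities
$$\text{(I)}\quad\Sigma_{f_a}(t,t\ln t)>(\ln t)^{-3},\qquad\qquad\text{(II)}\quad\Sigma_{f_a}(t,\infty)>\psi(t).$$

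**Theorem 1.** *Let $N\ge3$. There are $c_0,\xi_0>0$ and an open set $\mathcal U$ of $C^\infty$ symplectic maps that contains $F_{K,\xi}$ for $K_1=K_*+c_0\xi$ and all $0<\xi<\xi_0$. For every $d$, and for each of* (I) *and* (II)*, the following hold.*

(a) *For a dense set of $d$-parameter families in $\mathcal U$, there is $t_0$ such that the inequality holds for all $t\ge t_0$ and all $a$.*

(b) *For a generic such family, there is a sequence $t_k\to\infty$ at which it holds for all $a$.*

The space of families includes boxes of parameters of the model itself. It also includes sweeps over any compact interval of couplings in $(0,\xi_0)$.

**Theorem 2.** *Let $N=2$ and let $\xi>0$ be small. There are $m_0>0$ and an open set of one-parameter families containing a sweep of $F_{K,\xi}$ in $K_1$. In this set* (a) *and* (b) *hold with "all $a$" replaced by "a set of $a$ of measure greater than $m_0$". In* (b) *that set may depend on $k$.*

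**Corollary.** *Whenever* (I) *holds,*
$$t^{-1}(\ln t)^{-4}<P_{f_a}(t)\le\mu(H)^{-1}t^{-1}. \tag{3}$$
*Let $0<\varepsilon_i<1$ and let $\omega$ be large. Then $H$, $U$ and the open sets above can be chosen so that* (I) *also implies*
$$c\,\tau_0^{-1}(\ln\tau_0)^{-4}\le P_{\rm cum}(\tau_0)\le C\tau_0^{-1}\qquad\text{at }\tau_0=\lfloor t/\omega\rfloor. \tag{4}$$

For $N\geq 3$, a generic family therefore has $\liminf(-\ln P/\ln t)=1$ at every parameter. The same is true of arithmetic and logarithmic averages over parameters. For $N=2$ it is true of the arithmetic average.

## IV. Parabolic structures connected to the chaotic sea

### A. The uncoupled case: $N=1$

**The accelerator mode.** Put $\Phi(u)=2u+K\sin2\pi u$. Successive positions $\dots,x_j,y_j,x_{j+1},\dots$ of an orbit can be lifted so that
$$y_{j-1}+y_j=\Phi(x_j),\qquad x_j+x_{j+1}=\Phi(y_j)-1. \tag{5}$$
The map $G:(y_{j-1},x_j)\mapsto(y_j,x_{j+1})$ lifts the second iterate. At a fixed point, with $b=2(y-x)$, we have $K\sin2\pi x=b$ and $K\sin2\pi y=1-b$. Equivalently,
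$$2K\sin\pi(x+y)=\sec\frac{\pi b}2,\qquad2K\cos\pi(x+y)=(1-2b)\csc\frac{\pi b}2 ,$$
so $4K^2=\Psi(b)$.

We have $\Psi(0.4)<1.65$, $\Psi(1/2)=2$ and $\Psi(0^+)=\infty$, so the minimum in (1) is interior. The first term of $\Psi$ increases and the second decreases. Bounding them on $(0,0.3]$, $[0.3,0.375]$ and $[0.375,0.5]$ gives $\Psi>1.44$. Hence $0.60<K_*<0.65$.

Set $K=K_*$. The fixed point $z_*=(y_*,x_*)$ has $0<x_*+y_*<1/2$, and therefore $0<x_*<1/4$ and $x_*<y_*<1/2$. Its momenta are $\pm b/2$, outside the strip of Sec. II.

Differentiating the fixed point in $b$ at the minimum gives a nonzero vector with
$$2e_y=\Phi'(x_*)e_x,\qquad 2e_x=\Phi'(y_*)e_y.$$
Since $\Phi'(x_*)>0$, we may take $e_x,e_y>0$. For $L=e_yx_j-e_xy_{j-1}$, Eq. (5) gives
$$L\circ G-L=[e_x\Phi(x_j)-2e_yx_j]+[e_y\Phi(y_j)-2e_xy_j]-e_y. \tag{6}$$
The right side is strictly concave on $[0,1/2]^2$, and it vanishes with its gradient at $(x_*,y_*)$. So $L$ strictly decreases in this square, except at the fixed point.

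The matrix $DG(z_*)$ is a Jordan block with positive shear, since $\partial x_{j+1}/\partial p=\Phi'(y_*)>0$. The Hessian in (6) is definite, so the saddle-center is nondegenerate. A unipotent map embeds formally in a flow [16]. Thus, in symplectic coordinates $z=(q,v)$ and up to flat terms, $G$ is the time-one map of
$$h_0=\tfrac12v^2-\tfrac13B_0q^3+O(|v||z|^2+|z|^4),\qquad B_0>0.$$
To first order, $v$ is proportional to $L-L(z_*)$.

**The connection with the sea.** On $[0,1/5]$ we have $\Phi'>3$, and $\Phi(1/5)>0.95$. For $0\le u_0\le3/4$, the equations $u_t=\Phi^{-1}(u_{t-1}+u_{t+1})$, $t\ge1$, therefore define a contraction on sequences in $[0,1/5]$. Its fixed point tends to zero.

This gives an arc $u_1=\sigma(u_0)$ of $W^s(O)$, with $0<\sigma(u)\le u/2$ for $u>0$. By time reversal, $W^u(O)$ contains an arc on which $p$ covers $[0,0.55]$, so it meets the strip.

The pair $(x_*,y_*)$ lies above the stable arc. So does $(y_*,x_*)$, because $\Phi(\sigma(y_*))<2y_*=\Phi(x_*)$.

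**Lemma 1.** *For every small $\delta>0$ there is $\epsilon>0$ with the following property. Let $f$ be $\epsilon$-close to $F_*$ in $C^0$, and let $\Gamma:[0,\infty)\to\mathbb T^{2N}$ be continuous with $\Gamma(s+1)=f^2\Gamma(s)$. Suppose that the component of $\Gamma$ in the first factor is within $\epsilon$ of $z_*$ on $[0,1]$, and later leaves the $\delta$-ball about $z_*$. Then some iterate of $\Gamma$ meets $H$.*

*Proof.* Take counterexamples with $\epsilon\to0$. Their first exit times $s_1$ tend to infinity. Along a subsequence, the first components of $\Gamma[s_1-1,s_1]$ converge to a continuum. It contains a point $w\ne z_*$ and its preimage $G^{-1}w$, and all its backward iterates lie in the closed $\delta$-ball. By (6), these backward orbits tend to $z_*$.

The closure $W$ of the union of the backward iterates is thus a continuum containing $z_*$ and $w$. No iterate of $W$ meets the open set $H_1$.

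Write $u_t$ for the successive positions in (5), as functions on $W$. We use the following observation. Suppose that $u_{t-1}\in[0,1/2]$ on a subcontinuum containing $z_*$. Then $u_t\ge\sigma(u_{t-1})$ on it. Otherwise it would cross $W^s(O)$, and its iterates would accumulate on both branches of $W^u(O)$ and meet $H_1$.

We show by induction that every $u_t$ lies in $[0,1/2]$ on $W$. The first positions do, since $\delta$ is small. The lower bound follows from the observation. For the upper bound there are two cases.

- We have $x_{j+1}\le\max_{[0,1/2]}\Phi-1<1/2$.
- If $y_j$ exceeded $1/2$, some subcontinuum containing $z_*$ would have $\max y_j=1/2$. At the maximum, $x_{j+1}=-x_j\le0<\sigma(1/2)$, contrary to the observation.

By (6), the orbit of $w$ now tends to $z_*$ in both time directions while $L$ strictly decreases. This is impossible. ∎

**The islands.** For a map $j\ge2$, put $k=2\pi K_j\in(3.7,4)$. Let $c_j$ be the mean of $\cos2\pi x_j$ on a small invariant circle with rotation angle $\varpi$. The mean of $\sin2\pi x_j$ vanishes, since it is proportional to the mean increment of $p_j$.

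Insert $2\pi x_j=\pi+A\cos t\varpi+bA^3\cos3t\varpi+\cdots$ in the equation of motion, and define $w$ by $2-2\cos\varpi=k(1-w)$. The third and first harmonics give
$$b=\frac1{24(k-2)(4-k)},\qquad w=\frac{A^2}8-\Big(\frac1{192}-\frac b8\Big)A^4+O(A^6).$$
In particular the twist is nonzero. Moreover,
$$c_j=-1+\frac{A^2}4-\frac{A^4}{64}+O(A^6)=-1+2w-\Big(\frac13+16b\Big)w^2+O(w^3).$$
At the elliptic point, therefore, $dc_j/d\varpi\neq0$ and
$$k\,\frac{d^2c_j}{d\varpi^2}=2(k-2)-\frac23(4-k)-\frac4{3(k-2)}>0. \tag{7}$$

We apply the Whitney-smooth KAM theorem [17] to a Birkhoff normal form of high order. In an arbitrarily small annulus, it gives smooth action-angle coordinates with two properties. The map is an integrable twist map up to terms that are flat on a perfect set of circles of positive measure. The coordinates differ from Birkhoff's by terms of arbitrarily high order in the radius. Hence $c_j$, viewed as a smooth function of the frequency, has $c_j'\ne0$ and $c_j''>0$ there.

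### B. The coupled cases: $N\ge2$

Put $n=N-1$, and use coordinates $(\theta,J,z)$ on the product of these annuli with a neighborhood of $z_*$. We take this domain, and its image, inside $U$. It lies in a ball, so $f^2$ is exact on it for every symplectic $f$ near $F_*$.

On a smaller domain, interpolation of generating functions writes $f^2$ as the time-one map of a time-periodic Hamiltonian $\mathcal H_f(\varphi,J,z)$, where $\varphi=(\theta,s)$. This Hamiltonian depends smoothly on $f$. For $F_*$ it is $\alpha(J)+h_0(z)$ plus a remainder whose vector field is flat on the tori $\{z=0\}\times\{\text{KAM circles}\}$. The matrix $\alpha''$ is invertible.

Use the frequency $\nu=\alpha'(J)$ as a parameter, and put $c(\nu)=\sum_{j\ge2}c_j$. Choose $\nu^0$ so that each coordinate is a density point of the frequencies of the corresponding circles. Let $\Omega$ be a small cube about $\nu^0$. Let $D\subset\Omega$ consist of the frequencies of these tori that satisfy
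$$|k\cdot\nu+l|\ge\gamma_0|k|^{-2n-2}\qquad(0\ne k\in\mathbb Z^n,\ l\in\mathbb Z),$$
with $\gamma_0$ small. Let $\mathcal A$ be the Banach algebra $C^2(\Omega)$ modulo the functions whose 2-jet vanishes on $D$.

**Lemma 2.** *For $f$ near $F_*$ there is $\kappa_f\in\mathcal A$ with the following property. For each $\nu\in D$, a time-periodic symplectic change of variables takes $\mathcal H_f+\kappa_f(\nu)q$ to*
$$\nu\cdot I+\tfrac12v^2+\mathcal R,\qquad\mathcal R=O(|z|^3+|I||z|+|I|^2). \tag{8}$$
*The counterterm and the change of variables depend smoothly on $f$, with values in $\mathcal A$. At $F_*$ we have $\kappa=0$, and the change is the translation $J=J(\nu)+I$.*

*Proof.* Add a momentum $I_s$ conjugate to $s$. Give weight 1 to $q,v$ and weight 2 to $I,I_s$. Let $[\cdot]$ denote the Taylor polynomial of weight at most 2.

Let $\mathcal G$ be the symplectic lift of
$$\theta\mapsto\theta+u(\varphi),\qquad z\mapsto z_0(\varphi)+\mathsf M(\varphi)z,\qquad \mathsf M\in SL_2,$$
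composed with a shift of the momenta by a closed one-form in $\varphi$. All coefficients lie in the tame space $C^\infty(\mathbb T^{n+1},\mathcal A)$. Variations of $\mathcal G$ are generated by
$$S=\eta\cdot\varphi+S_0+S_1+S_2,$$
where $S_i$ has weight $i$ and is independent of $I_s$. We solve
$$A:=[(I_s+\mathcal H+\kappa q)\circ\mathcal G]-I_s-\nu\cdot I-\tfrac12v^2=0$$
for $(\mathcal G,\kappa)$. The map $A$ is built from compositions and derivatives, so it is smooth tame. We have a solution at $F_*$.

We use Hamilton's implicit function theorem with quadratic error [18, Theorem III.3.3.1]. It gives a smooth tame continuation of a solution under one condition. The derivative in the unknowns must have a smooth tame right inverse, up to an error that is smooth tame and bilinear in $A$ and the right-hand side.

Let $\mathcal R$ be the part of the transformed Hamiltonian of weight at least 3. With a suitable sign for the bracket, the derivative is
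$$\mathcal LS+[\{\mathcal R,S\}]+\delta\kappa\,(q\circ\mathcal G)+[\{A,S\}],\qquad\mathcal L=\partial_s+\nu\cdot\partial_\theta+v\partial_q.$$
The last term is an admissible error.

The multipliers $(k\cdot\nu+l)^{-1}$ have norms in $\mathcal A$ that grow polynomially, and $v\partial_q$ is nilpotent. So $\mathcal L$ has a tame inverse on terms of zero mean. The bracket with $\mathcal R$ raises the weight. We can therefore solve for the zero-mean parts of $S_0,S_1,S_2$ in turn, as affine functions of $\eta$, $\delta\kappa$ and the means.

A finite linear system over $\mathcal A$ remains for the means. At $F_*$ it is triangular:

| Mean coefficient of | Is adjusted by |
|---|---|
| $I$ | the $\theta$-components of $\eta$, since $\alpha''$ is invertible |
| $1$ | the $s$-component of $\eta$ |
| $q$ | $\delta\kappa$ |
| $v$ | the mean coefficient of $q$ in $S$ |
| $q^2$ | the mean coefficient of $v$ in $S$, since $B_0\neq0$ |
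| $qv$ and $v^2$ | the mean coefficients of $q^2$ and $qv$ in $S$ |

We set the unused means to zero. The system stays invertible nearby, which gives the required right inverse. ∎

A zero of $\kappa_f$ in $D$ thus gives a parabolic invariant torus of $f^2$. Let $\ell_f(\nu)$ be the mean coefficient of $Iq$ in (8). It vanishes at $F_*$.

We next differentiate at $F_*$. The bracket of $I_s+\alpha+h_0$ with $S$ contributes nothing to the mean coefficients of $q$ and $Iq$. Hence
$$\delta\kappa=-\mathcal M,\qquad\delta\ell=\nabla_J\mathcal M,\qquad \mathcal M(J)=\langle\partial_q\,\delta\mathcal H\rangle_{z=0}.$$

On an unperturbed torus, $-\mathcal M$ is the mean change of $v$ over one period. By the computation leading to (6), this is proportional to the sum of the extra forces at $x_*$ and $y_*$, weighted by $e_x$ and $e_y$. In the model, the mean extra force at $x$ is $(K_1-K_*+\xi'c(\nu))\sin2\pi x$. Also $e_x\sin2\pi x_*+e_y\sin2\pi y_*>0$.

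The resulting identity holds on a product of perfect sets, so it holds for the jets too. For $K_1=K_*-\xi'\bar c$ with $\bar c$ bounded, we obtain
$$\kappa=-C_*\xi'(c-\bar c)+O(\xi^2)\ \text{ in }\mathcal A,\qquad\ell=C_*\xi'\nabla_Jc+O(\xi^2),\qquad C_*\ne0. \tag{9}$$

For $N\ge3$, define $\mathcal U$ as the set of $f$ in a small neighborhood of $F_*$ that satisfy two conditions:

- $\ell_f\ne0$ on $D$;
- some nonzero multiple of $\kappa_f$ is sufficiently close in $\mathcal A$ to $c-c(\nu^0)$.

This set is open. By (9) it contains the maps named in Theorem 1, with $c_0=-c(\nu^0)/\sqrt{N-1}>0$.

**Lemma 3.** *For every $j$ there is $\delta_j>0$ such that, for each $f\in\mathcal U$, no $j$ balls of radius $\delta_j$ cover the zeros of $\kappa_f$ in $D$.*

*Proof.* Extend the normalized $\kappa_f$ to a function $C^2$-close to $c-c(\nu^0)$. By (7), its zero set is a uniformly convex hypersurface of dimension $n-1\ge1$.

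Each coordinate is a submersion on this hypersurface, since all $c_i'\ne0$. By the choice of $\nu^0$ and $\Omega$, less than a quarter of its area has a coordinate outside the frequencies of the KAM circles.

For a unit vector $e$, the function $e\cdot\nu$ has a first or second derivative bounded away from zero along the hypersurface. Hence the area where it lies within $\epsilon$ of a given value is $O(\epsilon^{1/2})$, as in Pyartli's lemma [19]. For each $k$ only $O(|k|)$ values of $l$ matter. The Diophantine condition therefore removes an area at most
$$C\sum_k|k|\,(\gamma_0|k|^{-2n-3})^{1/2}=O(\gamma_0^{1/2}).$$
For small $\gamma_0$, half of the area lies in $D$. A fixed number of small balls cannot cover it. ∎

## V. Quantitative description of ISS

Fix a family in $\mathcal U$ and an integer $r$. We construct a family satisfying Theorem 1(a) that is arbitrarily $C^r$-close to it.

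Each modification replaces $f_a$ by $f_a\circ\Upsilon_a$, where $\Upsilon_a$ is a Hamiltonian diffeomorphism supported near one point of $Z$. Near that point it replaces $f_a^2$ by $f_a^2\circ\Upsilon_a$. There are three stages, with a cube size $\rho$, a period $Q$ and a radius $\epsilon$ chosen in that order.

### A. An integrable loop for every parameter

Divide $[0,1]^d$ into cubes of side $\rho$. For each center $a_0$, choose a zero $\nu\in D$ of $\kappa_{f_{a_0}}$.

By Lemma 3, we can make these choices successively so that cubes whose doubles meet receive frequencies a fixed distance apart. The changes of variables in Lemma 2 are $C^1$-close in $\nu$ to the translation $J(\nu)$. The corresponding tori are therefore also a fixed distance apart, independent of $\rho$.

Work in the coordinates (8) of one torus, and give $a-a_0$ weight 3. Inverting $\mathcal L$ removes the dependence on $\varphi$ one weight at a time. With $M=4r+12$, we obtain
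$$\mathcal H_{f_a}=h(I,z,a)+O(|(I,z,a-a_0)|^M),$$
$$h=\nu\cdot I+\tfrac12v^2-\tfrac13Bq^3+\big(\ell\cdot I+\ell'\cdot(a-a_0)\big)q+\cdots .$$
Here $h$ is a polynomial and $B$ is close to $B_0$. By compactness, the constants and the lower bound on $|\ell|$ are uniform in $(a_0,\nu)$.

Cut off the remainder so that it vanishes for $|(I,z)|\le\rho^{1/4}$ and $a$ in the cube enlarged by the factor $3/2$. The modification is supported in $|(I,z)|\le2\rho^{1/4}$ and in the doubled cube. Its $C^{r+2}$ norm is $O(\rho^{M/4-r-2})=O(\rho)$.

For small $\rho$, the supports belonging to different cubes are disjoint. We make all these modifications at once.

In the modified zone $I$ is conserved, and $z$ follows a planar flow with parameter $\mathbf b=(a,I)$. Choose $I^0=O(\rho)$ so that
$$\rho\le\ell\cdot I+\ell'\cdot(a-a_0)\le C\rho$$
for $|I-I^0|\le\rho$ and $a$ in the enlarged cube. On the scales $q\sim\rho^{1/2}$, $v\sim\rho^{3/4}$, the omitted $z$-dependent terms have relative size $O(\rho^{1/4})$.

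The planar flow therefore has a saddle with a homoclinic loop, depending smoothly on $\mathbf b$. It also has an outer unstable branch $z^u(s)$, parametrized by time, with $z^u(0)$ on the scale of the loop. This branch reaches $q=\rho^{1/3}$ with $v=(\sqrt{2B/3}+o(1))q^{3/2}$.

To follow it further, return to the coordinates (8) of $f_{a_0}$. At $q=\rho^{1/3}$ this changes $z$ by $O(q^2)$ and $I$ by $O(\rho)$. The branch is then inside the region
$$\tfrac12\sqrt{B_0}\,q^{3/2}\le v\le\sqrt{B_0}\,q^{3/2},\qquad|I|\le q^{9/4}. \tag{10}$$
The change of parameter and all the modifications alter the vector field by $O(\rho)$. For $q\geq\rho^{1/3}$ this is $o(q^{11/4})$, uniformly as $\rho\to0$. In (10), therefore,
$$\dot q=v+O(q^2),\qquad\dot v=B(\varphi)q^2+O(q^{9/4}),\qquad\dot I=O(q^3)+o(q^{11/4}),$$
with $B(\varphi)$ close to $B_0$.

On $v=cq^{3/2}$, the derivative of $v-cq^{3/2}$ is $q^2(B-\frac32c^2+O(q^{1/4}))$. It is positive on the lower boundary of (10) and negative on the upper one. Also $q^{9/4}$ grows at a rate of order $q^{11/4}$, faster than $|I|$.

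So orbits stay in (10) until $q$ reaches a value $q_1$ that is uniform on a fixed neighborhood of $F_*$. We choose $\delta\ll q_1$, and then take the neighborhood defining $\mathcal U$ small enough for Lemma 1.

Apply that lemma to the curve generated by the outer branch. For each $a$ in the cube, it gives $\theta_a$ and $s_a\in[0,1]$ such that the orbit of $(\theta_a,I^0,z^u(s_a))$ enters $H$. By compactness, a neighborhood of this point of uniform size enters $H$ within a uniform time. This remains true after any sufficiently small further perturbation. We call the neighborhood the *target*.

Fix $\Lambda$ large. Call an action $I$ *good* for $a$ if it is close to $I^0$ and $\Lambda I_1$ is close to $s_a$ modulo 1, within margins well inside the target. For large $\Lambda$, the good actions have measure bounded below, uniformly in $a$.

### B. A degenerate orbit that leaks into the sea

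Take time and energy coordinates $(s,E)$, $|s|<1/2$, around a point of the loop, with $E>0$ inside it. By the smooth normal form at a saddle [20], the period for $E>0$ is
$$T(E,\mathbf b)=-\frac{\ln E}{\lambda(E,\mathbf b)}+g(E,\mathbf b).$$
The functions $\lambda>0$ and $g$ are smooth up to $E=0$. For $E<0$, the time from $s=0$ to a section through $z^u(0)$ has the same form, with $|E|$ in place of $E$ and another smooth function $g^u$.

For a large integer $Q$, define $E_Q(\mathbf b)$ by $T=Q$. It is exponentially small in $Q$, together with all its derivatives. Write $\lambda=\lambda(0,\mathbf b)$ and rescale:
$$s=X/Q,\qquad E=E_Q(1+\lambda Y/Q).$$
For bounded $(X,Y)$, an orbit first returns to the box after $Q$ iterates of $f_a^2$. The return map is $(X,Y)\mapsto(X+\Theta(Y),Y)$. Here $\Theta(0)=0$, and $\Theta(Y)\to Y$ as $Q\to\infty$, with all derivatives in $(Y,\mathbf b)$.

We may add any kick $E\mapsto E+k(s,\mathbf b)$ on $|X|\le1$. To do so, extend $k$ with zero mean and compact support in $s$. Then cut off its primitive in $E$ and $\mathbf b$, on scales independent of $Q$. The resulting Hamiltonian does not depend on $\theta$. It conserves $I$ and only translates $\theta$.

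All kicks below have derivatives bounded by $E_Q$ times a power of $Q$. They therefore tend to zero in $C^\infty$.

First take the kick $Y\mapsto Y+V'(X)$, with $V=\sum_{j=2}^mV_j(\mathbf b)X^j$ and $m\ge r+5$ odd. Let $R$ be the resulting return map. Its trace at the origin is $2+2V_2\Theta'(0)$, and we choose $V_2$ to make this $2\cos(2\pi/m)$.

Choose a linear complex coordinate $w$ in which $DR(0)$ is a rotation and $X=\varkappa\operatorname{Re}w$, with $\varkappa>0$. After a symplectic change tangent to the identity, the Birkhoff normal form is this rotation composed with the time-one map of
$$\sum_{2\le j<m/2}k_j|w|^{2j}+\operatorname{Re}(k_*w^m),$$
up to an error $O(|w|^m)$.

Changing $V_j$ leaves degrees below $j$ unchanged. In degree $j$ it adds, up to sign, the resonant part of the added monomial. The resonant part of $X^{2j}$ is a nonzero multiple of $|w|^{2j}$, and that of $X^m$ is a nonzero multiple of $\operatorname{Re}w^m$.

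We can thus choose $V_4,V_6,\dots,V_{m-1}$ successively, and smoothly in $\mathbf b$, so that all $k_j$ vanish. Set the odd coefficients below $m$ to zero. In the limit $Q\to\infty$ the map with $V_m=0$ is odd, and then $k_*=0$. A suitable constant $V_m$ therefore gives $k_*\to1$. All coefficients converge with their $\mathbf b$-derivatives.

Rotate the coordinate, $w=e^{i\vartheta}\zeta$ with $|\vartheta|\to\pi/2m$, so that the normal form Hamiltonian is $\mathcal K=|k_*|\operatorname{Im}\zeta^m$ and the positive real axis is unstable. Then
$$R^m(\zeta)=\zeta+m^2|k_*|\bar\zeta^{\,m-1}+O(|\zeta|^m). \tag{11}$$
Near the origin, $R^m$ preserves the sector $\mathcal S=\{|\arg\zeta|\le\pi/4m\}$. In this sector it increases $|\zeta|$ and $X$ by amounts comparable to $|\zeta|^{m-1}$.

In $\mathcal S$ we have $|\arg w|\le3\pi/4m+o(1)$. At the $m-1$ intermediate iterates, $|\arg w|\ge5\pi/4m-o(1)$. So at those iterates $X$ is smaller by a definite factor.

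Consequently there are small constants $X_0,\Delta>0$, independent of $Q$ and $\mathbf b$, with the following property:

> (∗) If an $R^m$-orbit coming from near the origin in $\mathcal S$ reaches $X=X_0+2\Delta$, then all earlier $R$-iterates have $-1<X<X_0$.

Indeed, it suffices to take $X_0$ small and $3\Delta$ less than the increments of $X$ near $X_0$.

We keep the kick unchanged for $-1\le X\le X_0$. For $X_0+\Delta\le X\le1$ we replace it by the *exit kick*
$$k=-E_Q\big(1+e^{\lambda s_1(\mathbf b)}\big),\qquad s_1=\Lambda I_1+g^u(0,\mathbf b)-g(0,\mathbf b),$$
and we interpolate smoothly in between.

A point that receives this kick has $s=O(1/Q)$ and $E=-E_Qe^{\lambda s_1}(1+O(1/Q))$. It is now outside the loop, and it reaches the outer section after a time $Q-\Lambda I_1+o(1)$. Its iterates therefore pass within $o(1)$ of the points $z^u(s)$ with $s\equiv\Lambda I_1$ modulo 1.

Fix $Q$ large. For a good action, a fixed positive fraction of the angles $\theta$ then land in the target, because the dynamics only translates $\theta$.

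### C. Characterizing the decay

Let $\beta$ be smooth, nondecreasing, flat at $0$, positive on $(0,\infty)$ and equal to $1$ on $[1,\infty)$. For small $\epsilon$, replace $R$ on $|\zeta|\le2\epsilon$ by the rotation composed with the time-one map of
$$\mathcal K_\epsilon=\beta(|\zeta|/\epsilon)\,\mathcal K.$$

The discrepancy between this map and $R$ has a generating function that is $O(\epsilon^m)$ on $|\zeta|\le4\epsilon$. It can be normalized to be $O(\epsilon^{m+1})$ on $2\epsilon\le|\zeta|\le4\epsilon$. Each derivative costs at most a factor $\epsilon^{-1}$.

Cut this function off between $3\epsilon$ and $4\epsilon$, and also in $\mathbf b$. As before, lift the result by a Hamiltonian independent of $\theta$. For fixed $Q$, this modification has $C^r$ size $O(\epsilon^{m-r-2})$. For $|\zeta|\ge\epsilon$ it preserves (11), and hence (∗).

Let $\zeta(s)$ be the trajectory of $\mathcal K_\epsilon$ on the real axis with $\zeta(0)=\epsilon$. Leaving out the exit kick for the moment, the images of $\zeta[0,m]$ under $R^m$ form a connected curve in $\mathcal S$. This curve reaches $X=X_0+2\Delta$.

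By (∗), there is therefore $s_{\mathbf b}\in[0,m]$ such that a whole neighborhood of $\zeta(s_{\mathbf b})$ receives the exit kick without first visiting the interpolation interval. By compactness, the size of this neighborhood and the number of steps are uniform in $\mathbf b$.

It remains to count the points that reach this neighborhood. Put $x=|\zeta|/\epsilon$. The flow of $\mathcal K_\epsilon$ preserves $\mathcal S$, because $\beta(x)x^m\sin(m\arg\zeta)$ is conserved and $x$ increases. In $\mathcal S$,
$$\dot x\asymp\beta(x)x^{m-1}. \tag{12}$$
From here on, constants may depend on $\rho$, $Q$ and $\epsilon$, but not on $a$ or $t$.

Consider $A=\mathcal S\cap\{x_1<x<x_2\}$ with $x_2$ small. Let $A'$ be the part with $x<(x_1+x_2)/2$. Use flow time and $\mathcal K_\epsilon$ as coordinates, so that area is their product measure.

Each flow line meets $A$ in one time interval. For the choices below, this interval has length at least $2m$ whenever the line meets $A'$. As $x_2\to0$, all these lines approach the real axis near $x=1$.

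In this disc $R^m$ is the time-$m$ map of the flow. So a point reaches the neighborhood of $\zeta(s_{\mathbf b})$ whenever its time coordinate lies in a fixed window modulo $m$. Such points of $A$ have area at least $c\,|A'|$.

Now integrate over good actions and over the angles that land in the target. For every $a$ in the cube, we obtain a set of measure at least $c\,|A'|$ with two properties. Its points remain in $U$ until they reach $x=1$. They enter $H$ within a bounded time after that.

**Inequality (I).** Take $\beta(x)=e^{-1/x}$ near $0$. By (12), the time needed to reach $x=1$ is comparable to
$$\mathcal T(x)=x^{3-m}e^{1/x}.$$
For a large constant $C$, define $x_2$ and $x_1$ by $\mathcal T(x_2)=Ct$ and $\mathcal T(x_1)=t\ln t/C$. Then
$$1/x_2\sim\ln t,\qquad1/x_1-1/x_2\sim\ln\ln t.$$
Hence $\Sigma_{f_a}(t,t\ln t)\ge c\,(\ln t)^{-3}\ln\ln t$, which gives (I) for large $t$.

**Inequality (II).** Take $x_1=0$ and $x_2(t)=\sup_{t'\ge t}\psi(t')^{1/4}$. Since $x_2(t)\to0$, we can choose $\beta$ in advance with $\beta(2x_2(t))\le t^{-2}$ for large $t$. By (12), the points of $A$ remain in $U$ for a time at least $ct^2$. Hence $\Sigma_{f_a}(t,\infty)\ge c\,\psi(t)^{1/2}$, which gives (II) for large $t$.

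There are finitely many cubes, and $r$ was arbitrary. This proves Theorem 1(a).

For (b), consider the families for which the inequality holds at some $t\ge k$ for all $a$. They form an open set, by lower semicontinuity of $\Sigma$ and compactness of $[0,1]^d$. This set is dense by (a). Intersecting over $k$ proves Theorem 1(b). ∎

### D. The coupled case: $N=2$

Here $n=1$ and $D$ has positive measure. In (9), let $\bar c$ sweep an interval that contains $c(D)$ in its interior. Every family sufficiently close to this sweep has the following properties, with uniform constants:

- $\ell\neq0$ on $D$;
- for each $\nu\in D$, the function $a\mapsto\kappa_{f_a}(\nu)$ is Lipschitz and changes sign;
- $|\kappa_{f_a}(\nu)-\kappa_{f_a}(\nu')|\ge c_1|\nu-\nu'|$ for some $c_1>0$.

Let $\mathcal P$ be the closed set of parameters at which $\kappa_{f_a}$ has a zero in $D$. Sending $a$ to this zero is a Lipschitz map from $\mathcal P$ onto $D$. So $|\mathcal P|>5m_0$ for a uniform $m_0>0$.

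Among the grid intervals of length $\rho$ that meet $\mathcal P$, keep one residue class modulo 5 whose total length exceeds $m_0$. Their doubles are disjoint. Choose $a_0\in\mathcal P$ in each interval. Sections V A–C now apply unchanged, since Lemma 3 was used only to find the tori and separate their supports. This proves part (a) of Theorem 2.

At a fixed time, the condition that the inequality hold on a parameter set of measure greater than $m_0$ is open. This follows from lower semicontinuity and inner regularity of the measure. The same intersection argument gives (b). ∎

### E. The ordered regime

Equation (3) follows from (2) and (I).

On $Z$ we have $\|DF_*^\omega\|\le C\omega$. For large $\omega$, a small neighborhood $U$ of $Z$ therefore lies in $S_0$ for all $f$ near $F_*$.

The multiplier of $O$ exceeds $5$. Take $H_1$ to be a small neighborhood of $O$. Then $\lambda_1^{(\omega)}>1$ on $f^iH$ for $0\le i<\omega$, again for all $f$ near $F_*$.

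A point counted by $\Sigma_f(t,t\ln t)$ thus stays in $S_0$ for $\lfloor t/\omega\rfloor$ windows, and leaves it within $t\ln t/\omega+1$ windows. Episode lengths are the return times of $f^\omega$ to the complement of $S_0$, minus one. The identity behind (2), applied to this map and this set, gives (4). ∎

## VI. Conclusions

Near the coupled standard maps of [1], generic smooth families admit no bound $P(t)\le Ct^{-\gamma}$ with $\gamma>1$, either for recurrences or for full SS. For $N\ge3$ this holds at every parameter, and the slow decay occurs at the same times throughout the family. For every $N\ge2$ it survives averaging over parameters. The lower asymptotic exponents are $\gamma=1$ and $\chi=0$, in place of the values proposed in [1,4]. For a dense set of families, these exponents are true limits.

The results have the following limits.

- They concern arbitrarily small smooth symplectic perturbations of the model, with $K_1$ near $K_*$. They do not determine the exponent of the unperturbed analytic model.
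- The statistics are weighted by Liouville measure, and the FTLLEs are defined by singular values. We do not prove that a single trajectory samples these statistics.
- The times involved are extremely long, so $\gamma\approx1.2$ may still describe the range accessible to simulations.

Natural next questions are whether Theorem 1 holds for $N=2$, and whether it holds when only the coupling potential is perturbed.

## References

[1] R. M. da Silva, C. Manchein and M. W. Beims, *Intermittent stickiness synchronization*, arXiv:1903.08300.

[2] M. Ding, T. Bountis and E. Ott, Phys. Lett. A **151**, 395 (1990).

[3] E. G. Altmann and H. Kantz, Europhys. Lett. **78**, 10008 (2007).

[4] D. L. Shepelyansky, *Poincaré recurrences in Hamiltonian systems with a few degrees of freedom*, arXiv:1008.1465.

[5] G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. **100**, 184101 (2008).

[6] O. Alus, S. Fishman and J. D. Meiss, *Universal exponent for transport in mixed Hamiltonian dynamics*, arXiv:1706.02519.

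[7] S. Lange, A. Bäcker and R. Ketzmerick, arXiv:1609.07977.

[8] M. Rolim Sales *et al.*, *Recurrence time entropy and weak chaos in Hamiltonian flows*, arXiv:2606.23501.

[9] P. Berger, Invent. Math. **205**, 121 (2016).

[10] S. Gonchenko, D. Turaev and L. Shilnikov, Nonlinearity **20**, 241 (2007); V. Gelfreich and D. Turaev, Regul. Chaotic Dyn. **15**, 159 (2010).

[11] M. Asaoka, Commun. Math. Phys. **356**, 1 (2017).

[12] H. Hanßmann, J. Differential Equations **142**, 305 (1998).

[13] J. Moser, Math. Ann. **169**, 136 (1967); J. Féjoz, Ergodic Theory Dynam. Systems **24**, 1521 (2004); F. Wagener, Discrete Contin. Dyn. Syst. Ser. S **3**, 719 (2010).

[14] A. Katok, Ann. of Math. **110**, 529 (1979).

[15] J. D. Meiss, Chaos **7**, 139 (1997).

[16] F. Takens, *Forced oscillations and bifurcations*, Comm. Math. Inst. Rijksuniv. Utrecht **3**, 1 (1974).

[17] J. Pöschel, Comm. Pure Appl. Math. **35**, 653 (1982); V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, 1993).

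[18] R. S. Hamilton, Bull. Amer. Math. Soc. **7**, 65 (1982).

[19] A. S. Pyartli, Funct. Anal. Appl. **3**, 303 (1969).

[20] Y. Colin de Verdière and J. Vey, Topology **18**, 283 (1979).
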